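\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\begin{document}

\begin{center}
{\Large\bf Notes on exact replica wormholes in}\\[4pt]
{\Large\bf asymptotically flat 2d dilaton black holes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3mm}

\noindent
We construct replica wormholes at finite replica number $n$ for two-sided 1+1-dimensional dilaton black holes, both eternal and evaporating, with the full large-$c$ backreaction. The geometry is a Schwarz--Christoffel map. At late time we obtain the island position and the rate of change of the R\'enyi entropy in closed form. The known islands and Page curves are the $n\to1$ limits. For $n>1$ the eternal black hole has no plateau: the R\'enyi entropy with an island decreases at the rate $c\lambda\, n(n-1)/[6(2n-1)]$.

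\section{Introduction}

In Hawking's calculation, the entropy of black hole radiation grows for as long as the black hole radiates \cite{Hawking}. Unitarity requires it to follow the Page curve instead \cite{Page}. This curve is reproduced by the island formula \cite{Penington,AEMM,AMMZ}, which is in turn the $n\to1$ limit of the R\'enyi entropy
\be
S_n=\frac{1}{1-n}\log {\rm Tr}\,\rho_{\rm Rad}^{\,n}=\frac{1}{1-n}\log\frac{Z_n}{Z_1^n}\,,
\ee
once replica wormholes are included in the gravitational path integral $Z_n$ \cite{AHMST,PSSY}.

In that limit the wormhole does not backreact, and one only needs to locate its branch points in a known spacetime. The entanglement spectrum, or even the purity of the radiation, requires the wormhole itself. In Jackiw--Teitelboim (JT) gravity with a bath, finding it involves a conformal welding problem. This has been treated near $n=1$ \cite{AHMST,GHT}, numerically \cite{Mirbabayi}, and at weak backreaction \cite{HKP}.

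Less is known for the asymptotically flat 2d dilaton black holes \cite{MSW,Witten,CGHS}. Anegawa and Iizuka \cite{AI} applied the island formula to the classical eternal black hole, and found that the entropy saturates near $2S_{BH}$. Gautason et al.\ \cite{GSST} and Hartman, Shaghoulian and Strominger \cite{HSS} obtained the eternal and evaporating Page curves in the backreacted model of Russo, Susskind and Thorlacius (RST) \cite{RST}. Ref.~\cite{HSS} also analyzed the replica equations locally, near a branch point. The closest work to ours is by Arias and Fondevila \cite{AF}. They solved the replica equations of the eternal RST black hole globally to first order in $n-1$, and found a time-dependent capacity of entanglement. The lack of a global solution for an evaporating RST black hole was noted in \cite{DKP}.

In this paper we construct global replica wormholes in the RST model for every $n>1$. We do not expand in $n-1$ or in $c/S_{BH}$, and we do not assume that the two sides factorize. The black hole has temperature $T_H=\lambda/2\pi$, and the bath has any temperature $T_H/\theta$ with $\theta\geq1$. At late retarded time $u$, with the radiation boundary at a fixed large distance, we find
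\be
\label{main}
S_{n,\,\rm island}=2S_{BH}-\frac{c\lambda}{12}\left[n-\frac{1}{\theta\,(\theta+1-1/n)}\right]u+{\rm const}\,,
\ee
up to exponentially small terms. The constant is independent of the mass. As $n\to1$, this gives the plateau of \cite{AI,GSST,HSS} for $\theta=1$ and the falling Page curve of \cite{GSST,HSS} for $\theta\to\infty$. It also shows that the plateau is special to $n=1$.

We use several known tools: the Weyl frame in which the model is flat \cite{CJ,CN}, real-time replica geometries \cite{CDMRW} glued at null infinity \cite{MM}, a smoothed version of fixed-area states \cite{DHM,AR}, and the Ward identity method for the action \cite{GHT}. As is usual, we look for replica-symmetric saddles, and in drawing the Page curve we assume that the larger of the two contributions we find dominates $Z_n$.

In Section 2 we construct the solutions and compute their entropies. Section 3 is a short summary. Appendix A reviews the model, and Appendix B proves that the late-time solutions exist and bounds the errors.

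\section{Replica wormholes in the 2d dilaton black holes}

\subsection{Two-sided 2d dilaton black holes}

We consider the RST model with $c\gg1$ free Dirac fermions, and set $\lambda=1$. In terms of the metric $g$ and the dilaton $\phi$, define
\be
\hat g=e^{-2\phi}g\,,\qquad \Phi=2e^{-2\phi}+\frac{c}{12}\phi\,.
\ee
As reviewed in Appendix A, the semiclassical equations are
\be
\label{eom}
d\hat s^2=-dX^+dX^-\,,\qquad \partial_+\partial_-\Phi=-2\,,\qquad \partial_\pm^2\Phi=-2\pi T_{\pm\pm}\,.
\ee
Here $\partial_\pm=\partial/\partial X^\pm$, and $T_{\pm\pm}$ is the matter stress tensor in the flat metric $\hat g$. The eternal black hole is
\be
\label{eternal}
\Phi=2M-2X^+X^-\,,\qquad S_{BH}=2M\,.
\ee
For a general solution, we fix the origin of $X^\pm$ by requiring $\partial_\pm\Phi+2X^\mp\to0$ as $X^\pm\to-\infty$. We choose the boost frame midway between those of the left and right asymptotic clocks.

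Near the right future null infinity, $\Phi\simeq-2x^+x^-$, where $x^\pm$ differ from $X^\pm$ by a boost and a translation. With
\be
x^+=e^{v}\,,\qquad x^-=-e^{-u}\,,
\ee
the physical metric there is $-du\,dv$. The radiation region ``Rad'' ends at the point $O_R$ with $u=t-b$, $v=t+b$, and at its mirror image $O_L$. Following \cite{HSS}, we take $b\to\infty$ at fixed $u$, so that gravity is switched off at these points.

We now specify the state. We prepare it by a Euclidean path integral with asymptotic period $2\pi\theta$. Since $T_H$ is independent of $M$, the period cannot fix the mass. We therefore insert in the ket a Gaussian window for the mass,
\be
\label{window}
\exp\left[\alpha_0\Phi_P-\frac{(\Phi_P-2M)^2}{2s^2}\right],\qquad
\Phi_P\equiv\left(\Phi+2X^+X^-\right)\big|_P\,,\qquad \alpha_0\equiv\frac{\theta-1}{2}\,,
\ee
and its conjugate in the bra. The point $P$ lies in the Euclidean region, at
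\be
X^+=X^-=X_P\equiv re^{i\chi}\,.
\ee
Varying $\Phi$ shows that $\hat g$ has a cone of angle $2\pi(1+\alpha)$ at $P$, where
\be
\label{Pcond}
\Phi_P=2M-s^2(\alpha-\alpha_0)\,.
\ee
For $\theta=1$ and $n=1$, eq.~\eqref{eternal} solves this with $\alpha=0$. The insertion then just selects the Hartle--Hawking black hole of mass $M$. For $\theta>1$, the incoming radiation at late time is colder than the black hole, which evaporates.

The parameter range we consider is
\be
\label{range}
c\ll r^2\ll s^2\ll M\,,\qquad 0<\chi<\frac{\pi}{n_0}\,,\qquad 1<n\leq n_0\,,
\ee
where $n_0$ is arbitrary. The ratios $c/r^2$ and $r^2/s^2$ are small but fixed. The state does not depend on $n$ or $u$, and $r,s,\chi$ will affect the late-time entropies only through additive constants.

\subsection{Replica equations}

The replica geometry consists of $n$ kets and $n$ bras, each ending on a slice through $O_L$ and $O_R$. Ket $j$ is glued to bra $j+1$ along Rad and along the island, if there is one. It is glued to bra $j$ along the rest of the slice.

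We look for solutions with $\mathbb Z_n$ symmetry and left-right symmetry, in which the bra is the complex conjugate of the ket. It is then enough to give one ket. Its fields may be complex, but they must be real near the final slice between $O_L$ and $O_R$, so that they join the bra smoothly \cite{CDMRW}. Along Rad, which is at null infinity, the asymptotic coordinates are identified \cite{MM}. On the $\mathbb Z_n$ quotient the equations make sense for real $n$ \cite{LM}. We write
\be
\ep=1-\frac1n\,,\qquad k=\frac12\left(1-\frac1{n^2}\right)=\ep-\frac{\ep^2}{2}\,,\qquad h=\frac{c}{24}\left(n-\frac1n\right).
\ee

Let $z^\pm$ be the coordinates which uniformize the quotient, so that the matter is in the $z^\pm$ vacuum with twist operators inserted. Left-right symmetry exchanges $z^+$ and $z^-$, so
\be
X^\pm=X(z^\pm)
\ee
with a single function $X$. The ket corresponds to the upper half $z$ plane. Its Lorentzian part has real $z^\pm$, with singular points passed from above. The asymptotic period and the origin of time are imposed by
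\be
\label{asym}
z^+\simeq Ke^{v/\theta}\,,\qquad z^-\simeq-Ke^{-u/\theta}\qquad\mbox{at right spatial infinity}\,,
\ee
with a common constant $K>0$. In particular $|X'|\propto|z|^{\theta-1}$ at large $|z|$.

By a real affine map of $z$, we put one twist operator at $z=0$ and the point $P$ at $z^\pm=p=e^{i\psi}$, with $0<\psi<\pi$. Thus $X(p)=X_P$. The cones at $P$ and at its conjugate contribute to $X'$ the factor
\be
G(z)=(1-z/p)^{\alpha}\,(1-z/\bar p)^{\bar\alpha}\,,\qquad \gamma\equiv{\rm Im}\,\alpha\,.
\ee
It is positive on the real axis, and as $z\to+\infty$,
\be
\label{Gasym}
G(z)\simeq e^{-2\gamma(\pi-\psi)}z^{2{\rm Re}\,\alpha}\,,\qquad G(-z)\simeq e^{2\gamma\psi}z^{2{\rm Re}\,\alpha}\,.
\ee

For free fermions, the twist correlator of each chirality is \cite{CFH}
\be
\label{twist}
\prod_{i<j}|z_i-z_j|^{2h\eta_i\eta_j}\,,
\ee
where $\eta_i=\pm1$ alternates along the line. The stress tensor of one replica, transformed to the coordinate $X$, is
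\be
\label{W}
-2\pi T=\frac{c}{12}\frac{W(z)}{X'(z)^2}\,,\qquad W(z)=k\left(\sum_i\frac{\eta_i}{z-z_i}\right)^2-\{X,z\}\,,
\ee
where $\{X,z\}$ is the Schwarzian derivative. Given $X(z)$, eqs.~\eqref{eom} and \eqref{Pcond} are therefore solved by
\begin{align}
\label{Phi}
\Phi(z^+,z^-)&=2M-s^2(\alpha-\alpha_0)-2X(z^+)X(z^-)+F(z^+)+F(z^-)\,,\\
\label{f}
F(z)&=\int_p^z f\,X'\,dz\,,\qquad f(z)=\frac{c}{12}\int_{-\infty}^z\frac{W}{X'}\,dz\,.
\end{align}
The logarithmic divergence of $F$ at $p$ is subtracted as in Appendix A. Note that
\be
\label{grad}
\partial_\pm\Phi=f(z^\pm)-2X(z^\mp)\,.
\ee

Since the action is stationary on a solution, the derivatives of $\log Z_n$ with respect to $M$, $v$ and $u$ can be taken at fixed geometry. The mass appears only in the $2n$ windows \eqref{window}, and eq.~\eqref{Pcond} gives
\be
\label{dM}
\partial_M\log Z_n=-4n\,({\rm Re}\,\alpha-\alpha_0)\,.
\ee
The times appear only in the twist correlators. In each chirality, one endpoint of Rad is at a finite point $z=o(u)$ and the other is at $z=Ke^{v/\theta}\to\infty$. Normalizing these two operators in the physical metric multiplies eq.~\eqref{twist} by $(do/du)^h(dz/dv)^h$. At fixed geometry $do/du\propto e^{-u}/|X'(o)|$. Adding the two chiralities, we obtain
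\begin{align}
\label{dv}
\partial_v\log Z_n&=-\frac{2h}{\theta}\,,\\
\label{du}
\partial_u\log Z_n&=2h\left[-1+\frac{do}{du}\left(\sum_{z_j\neq o}\frac{2\eta_o\eta_j}{o-z_j}-\frac{X''(o)}{X'(o)}\right)\right].
\end{align}

\subsection{R\'enyi entropy without islands}

Without an island, the twist operators are at $o=0$ and $\infty$. The only cones are at $p$ and $\bar p$, so
\be
X'(z)=A\,G(z)\,,\qquad A>0\,,\qquad \alpha=\alpha_0+i\gamma\,,
\ee
where ${\rm Re}\,\alpha$ is fixed by eq.~\eqref{asym}. Eqs.~\eqref{asym}, \eqref{Gasym} and \eqref{grad} give $x^-=e^{-\pi\gamma}\left(X^--\frac12f(\infty)\right)$. The three real unknowns $A,\psi,\gamma$ obey one complex and one real equation,
\be
\label{noisl}
X(0)-\tfrac12f(\infty)=-e^{\pi\gamma-u}\,,\qquad s^2\gamma=2\,{\rm Im}\left[F(1)-X(1)^2\right].
\ee
The first puts $O_R$ at retarded time $u$. It also makes $\partial_\pm\Phi$ real for all $z^\pm>0$, because $X'$ and $W$ are real there. The second says that $\Phi(1,1)$ is real. Hence $\Phi$ is real in the whole region $z^\pm>0$, as the gluing requires.

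Appendix B shows that eq.~\eqref{noisl} has a solution with a regular limit as $u\to\infty$. Thus $do/du=O(e^{-u})$ and $\partial_u\log Z_n=-2h+O(e^{-u})$. By eq.~\eqref{dM}, neither this saddle nor $Z_1$ depends on $M$. Using eq.~\eqref{dv} and $v=u+2b$, we find
\be
\label{Sno}
S_{n,\,\rm no\ island}=\frac{c}{12}\left(1+\frac1n\right)\left(1+\frac1\theta\right)u+S_b+C_n'+O(e^{-u})\,.
\ee
Here $C_n'$ is independent of $M$, $u$ and $b$, and
\be
S_b=\frac{c}{6\theta}\left(1+\frac1n\right)b
\ee
is the thermal R\'enyi entropy of the incoming radiation between Rad and the black hole. For $n=\theta=1$, eq.~\eqref{Sno} is the linear growth $ct/3$ of \cite{AI}.

\subsection{R\'enyi entropy with islands}

Now we add an island, with endpoints $Q_R$ at $(z^+,z^-)=(q,0)$ and $Q_L$ at $(0,q)$. In each chirality the twist operators are at
\be
o=-\delta<0<q<\infty\,.
\ee
The covering space must be smooth at $Q_L$ and $Q_R$, so the quotient has cones of angle $2\pi/n$ there. The flat metric with these cones is given by the Schwarz--Christoffel map
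\be
\label{SC}
X'(z)=A\,G(z)\,z^{-\ep}\,(1-z/q)^{-\ep}\,,\qquad A>0\,.
\ee
The metric $\hat g$ is locally flat all the way to infinity, so there is no welding problem.

The asymptotic condition \eqref{asym} requires
\be
\label{GB}
1+2\,{\rm Re}\,\alpha-2\ep=\theta\quad\Rightarrow\quad \alpha=\alpha_0+\ep+i\gamma\,.
\ee
This is the Gauss--Bonnet theorem. Without the mass window we would have $\alpha=0$, and it could not be satisfied for any $n>1$.

The phase of $X'$ is $e^{-i\pi\ep}$ for $z<0$, $1$ for $0<z<q$, and $e^{i\pi\ep}$ for $z>q$. Together with eq.~\eqref{Gasym}, this fixes the asymptotic coordinates,
\be
\label{xasym}
x^+\simeq\Lambda^{-1}X^+\,,\qquad x^-=\Lambda\left(X^--\tfrac12f(\infty)\right),\qquad \Lambda=e^{i\pi\ep-\pi\gamma}\,.
\ee
It is convenient to define three real lengths,
\be
\label{LDE}
L=\int_{-\delta}^0|X'|\,dz\,,\qquad D=\int_0^qX'\,dz\,,\qquad E=-\frac{c}{24}\int_q^\infty\frac{W}{|X'|}\,dz\,.
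\ee
The five real unknowns $A,\psi,\gamma,q,\delta$ obey one complex and three real equations,
\begin{align}
\label{E1} X(0)&=\tfrac12f(q)\,,\\
\label{E2} s^2\gamma&=2\,{\rm Im}\left[F(1)-X(1)^2\right],\\
\label{E3} D&=-\frac{c}{24}\int_0^q\frac{W}{X'}\,dz\,,\\
\label{E4} e^{\pi\gamma-u}&=L-E\,.
\end{align}
By eq.~\eqref{grad}, eqs.~\eqref{E1} and \eqref{E3} together say that $\partial_\pm\Phi=0$ at the island endpoints. This is the finite-$n$ extremality condition. Eq.~\eqref{E2} says that $\Phi(1,1)$ is real, where we take $q>1$. Given eq.~\eqref{E1}, eq.~\eqref{E4} is the condition $x^-(O_R)=-e^{-u}$.

Let us check that any solution of these equations is a smooth replica wormhole. Since $\partial_\pm\Phi(Q_R)=0$, we have
\begin{align}
\label{Taylor}
\Phi-\Phi(Q_R)=-2Y^+Y^-&+\frac{c}{12}\int_q^{z^+}\frac{X(z^+)-X(z)}{X'(z)}\,W\,dz\nonumber\\
&+\frac{c}{12}\int_0^{z^-}\frac{X(z^-)-X(z)}{X'(z)}\,W\,dz\,,
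\end{align}
where $Y^+=X(z^+)-X(q)$ and $Y^-=X(z^-)-X(0)$. Consider the causal diamond of the island, $0<z^\pm<q$, and the diamond between $Q_R$ and $O_R$, which is $z^+>q$, $-\delta<z^-<0$. In both, the phases cancel in the metric and in each term of eq.~\eqref{Taylor}. Since $\Phi(1,1)$ is real, $\Phi$ is real in both diamonds, so the ket joins the bra smoothly.

Next, the double poles of $W$ at $z=0$ and $z=q$ cancel between the two terms of eq.~\eqref{W}. The integrals in eq.~\eqref{Taylor} are then analytic in $z^+-q$ and $z^-$, and hence in $(Y^+)^n$ and $(Y^-)^n$. For integer $n$, the $Y^\pm$ are smooth coordinates on the cover. So $\Phi$ is regular at $Q_R$ and invariant under $Y^\pm\to e^{\pm2\pi i/n}Y^\pm$. The left side follows by symmetry.

So far we have made no late-time approximation. Appendix B proves that eqs.~\eqref{E1}--\eqref{E4} have a solution for all sufficiently large $u$. On it, $A,\psi,\gamma$ tend to finite limits while $\delta\to0$ and $q\to\infty$. We now evaluate $L$, $D$ and $E$ on this solution. Define
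\be
m=\theta-\frac1n=\theta+\ep-1>0\,.
\ee
In the rest of this subsection, $\simeq$ means equality up to errors of order $e^{-u/(\theta+\ep)}$ relative to the terms shown. These errors are also estimated in Appendix B.

(i) The length $L$ and the right-hand side of eq.~\eqref{E3} come from $z\sim\delta$, where
\be
\label{small}
X'\simeq Az^{-\ep}\,,\qquad W\simeq-k\,\frac{z+2\delta}{z(z+\delta)^2}\,.
\ee
Therefore $L\simeq nA\delta^{1/n}$, and eq.~\eqref{E3} becomes
\be
\label{Dsmall}
D\simeq\frac{ck}{24A}\,\delta^{-1/n}\int_0^\infty\frac{y^{\ep-1}(y+2)}{(y+1)^2}\,dy
=\frac{ck}{24A}\,\delta^{-1/n}\left(1+\frac1n\right)\frac{\pi}{\sin\pi\ep}\,.
\ee
Multiplying the two, we obtain
\be
\label{LD}
LD\simeq\frac{c}{48}\,\frac{(n+1)^2}{n}\,\frac{\pi\ep}{\sin\pi\ep}\,.
\ee

(ii) The integrals defining $D$ and $E$ come from $z=qy$ with $y\sim1$, where
\be
\left|\frac{dX}{dy}\right|\simeq\hat A\,y^m|1-y|^{-\ep}\,,\qquad q^2W\simeq\frac{m(m+2)}{2y^2}-\frac{m\ep}{y(y-1)}\,,
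\ee
and $\hat A=Ae^{-2\gamma(\pi-\psi)}q^{m+1}$. Both are Euler beta integrals,
\begin{align}
\label{Dlarge}
D&\simeq\hat A\,B(\theta+\ep,1-\ep)\,,\\
\label{Elarge}
E&\simeq-\frac{c}{24\hat A}\left[\frac{m(m+2)}{2}B(1+\ep,\theta)-m\ep\,B(\ep,\theta)\right]=\frac{c\,m^2}{48\hat A}\,B(1+\ep,\theta)\,.
\end{align}
In the last step we used $\ep B(\ep,\theta)=(m+1)B(1+\ep,\theta)$. Their product is
\be
\label{ED}
ED\simeq\frac{c}{48}\,\frac{m^2}{\theta(\theta+\ep)}\,\frac{\pi\ep}{\sin\pi\ep}\,.
\ee

The parameters of the window have dropped out of eqs.~\eqref{LD} and \eqref{ED}. Their ratio is
\be
\label{xi}
\frac EL\simeq\xi\equiv\frac{n\,m^2}{(n+1)^2\,\theta(\theta+\ep)}<\frac14\,.
\ee
Eqs.~\eqref{xasym} and \eqref{E4} now give the position of the island boundary,
\be
\label{position}
x^-_Q\simeq\frac{\xi}{1-\xi}\,e^{-u}\,,\qquad
|x^+_Q|\simeq\frac{c}{48}\,\frac{(n+1)^2}{n}\,\frac{\pi\ep}{\sin\pi\ep}\,(1-\xi)\,e^{u}\,.
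\ee
For $n>1$ we have $x_Q^->0$. The island thus ends behind the horizon of the replica geometry, even for the eternal black hole.

Finally we compute the entropy. In eq.~\eqref{du}, the expression in round brackets is
\be
\frac2\delta-\frac{2}{q+\delta}-\frac{X''(-\delta)}{X'(-\delta)}\simeq\frac{2-\ep}{\delta}\,,
\ee
and $do/du=(L-E)/|X'(-\delta)|\simeq n\delta(1-\xi)$. Since $n(2-\ep)=n+1$,
\be
\label{duS}
\partial_u\log Z_n\simeq2h\left[n-(n+1)\xi\right]\quad\Rightarrow\quad
\partial_uS_n\simeq-\frac{c}{12}\left[n+1-\frac{m^2}{\theta(\theta+\ep)}\right].
\ee
Eq.~\eqref{dv} gives $\partial_vS_n=\frac{c}{12\theta}(1+\frac1n)$. Eqs.~\eqref{dM} and \eqref{GB} give $\partial_MS_n=4$ exactly. We integrate these three derivatives, set $v=u+2b$, and use the identity $(\theta-1-\frac1n)(\theta+\ep)=m^2-1$. The result is
\be
\label{Sisl}
S_{n,\,\rm island}=2S_{BH}-\frac{c}{12}\left[n-\frac{1}{\theta(\theta+\ep)}\right]u+S_b+C_n+O\big(e^{-u/(\theta+\ep)}\big)\,,
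\ee
where $C_n$ is independent of $M$, $u$ and $b$. This is eq.~\eqref{main}. The error term is also independent of $M$, because $M$ does not appear in eqs.~\eqref{E1}--\eqref{E4}.

The dilaton at the island boundary is computed in Appendix B,
\be
\label{PhiQ}
\Phi(Q)=S_{BH}-\frac{c}{24}\left[n^2-\frac{1}{(\theta+\ep)^2}\right]u+O(u^0)\,.
\ee
The saddle can be trusted only while $\Phi(Q)\gg c$, before the island boundary reaches strong coupling.

\subsection{Page curves}

We first take $n\to1$ in the late-time formulas. For $\theta=1$, eq.~\eqref{position} gives $x_Q^+=\frac{c}{12}e^{t-b}$ and $x_Q^-=0$, and eq.~\eqref{Sisl} gives the plateau $2S_{BH}+\frac c3b$ up to a constant. This is the island of \cite{AI} at large $b$. For $\theta\to\infty$ we have $\xi=1/4$, so
\be
x_Q^+=\frac{c}{12}\cdot\frac34\,e^{u}\,,\qquad x_Q^-=\frac13\,e^{-u}\,.
\ee
This is eq.~(3.16) of \cite{HSS}, where the factor $c/12$ is absorbed in the normalization. In this limit eqs.~\eqref{Sno} and \eqref{Sisl} cross at one third of the lifetime, as in \cite{GSST,HSS}.

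Now consider the eternal black hole, $\theta=1$, at finite $n$. Restoring $\lambda$ and dropping $S_b$ and the $M$-independent constants, the Page curve is
\be
\label{curve}
S_n=\min\left\{\frac{c\lambda}{6}\left(1+\frac1n\right)u\,,\ \ 2S_{BH}-\frac{c\lambda}{6}\,\frac{n(n-1)}{2n-1}\,u\right\}.
\ee
The transition occurs at $u_{\rm Page}$, and eq.~\eqref{PhiQ} reaches zero at $u_{\rm end}$, where
\be
u_{\rm Page}=\frac{12S_{BH}}{c\lambda}\,\frac{n(2n-1)}{n^3+n^2+n-1}\,,\qquad
u_{\rm end}=\frac{6S_{BH}}{c\lambda}\,\frac{(2n-1)^2}{n^3(n-1)}\,.
\ee
Eq.~\eqref{curve} applies for $u<u_{\rm end}$. The condition $u_{\rm Page}<u_{\rm end}$ is equivalent to
\be
2n^4(n-2)<(n-1)(n^2+2n-1)\,,
\ee
which holds for all $1<n\leq2$. For example, $S_2$ rises with slope $c\lambda/4$ until $12/13$ of the von Neumann Page time $6S_{BH}/c\lambda$, and then falls with slope $-c\lambda/9$. For $n\geq3$ the condition fails, and the wormhole reaches strong coupling before it can dominate.

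There are two checks at finite $n$. First, the refined R\'enyi entropy should be the area term of the replica geometry plus a matter term \cite{Dong}. Indeed, eq.~\eqref{Sisl} gives
\be
n^2\partial_n\left(\ep\,\frac{dS_{n,\,\rm island}}{du}\right)=-\frac{c}{12}\left[n^2-\frac1{(\theta+\ep)^2}\right]
\ee
at fixed $b$. This is twice the slope in eq.~\eqref{PhiQ}, which is computed separately.

Second, the same slope follows from a statistical model which we did not use above. Suppose that each black hole has a flat entanglement spectrum at fixed mass, as in \cite{DHM,AR}, and let ${\cal P}(S)$ be the distribution of its Bekenstein--Hawking entropy at time $u$. To leading exponential order, each side contributes to ${\rm Tr}\,\rho^n$ the factor
\be
\int dS\ {\cal P}(S)^n\,e^{(1-n)S}\approx\left\langle e^{-\ep S}\right\rangle^n\,,\qquad S=S_{BH}+2\pi({\cal E}_{\rm in}-{\cal E}_{\rm out})\,.
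\ee
Take the absorbed and emitted energies to be those of independent chiral gases of length $u$, as in \cite{BD}. Each has $\log Z(\beta)=\pi cu/12\beta$, with $\beta=2\pi\theta$ and $\beta=2\pi$ respectively. The weight $e^{-\ep S}$ shifts these to $2\pi(\theta+\ep)$ and $2\pi/n$, so
\be
S_n=-\frac2\ep\log\left\langle e^{-\ep S}\right\rangle=2S_{BH}-\frac{c\,u}{12\ep}\left[\frac{1}{\theta+\ep}-\frac1\theta+n-1\right].
\ee
This agrees with eq.~\eqref{Sisl} for all $n$ and $\theta$, and the shifted temperatures reproduce eq.~\eqref{PhiQ}.

The model also explains why there is no plateau. Since $T_H$ does not depend on $M$, the mass of the eternal black hole performs a random walk with no restoring force. The von Neumann entropy sees the mean mass, which is constant. The higher R\'enyi entropies are dominated by rare histories in which the black hole steadily shrinks.

\section{Short summary}

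We reduced the symmetric finite-$n$ replica problem of the RST model to five real equations for the parameters of a Schwarz--Christoffel map, and showed that they have a solution at late time. The island position is eq.~\eqref{position} and the R\'enyi entropy is eq.~\eqref{Sisl}. The known eternal and evaporating islands are limits of this one family. The plateau of the eternal black hole does not survive at any $n>1$.

We worked at large $c$, with free fermions, with the radiation collected at null infinity, and in the states \eqref{window}--\eqref{range}. We have not shown that these saddles dominate all others. Because the mass random walks, it matters that our state fixes it at a finite time. Ref.~\cite{AF} fixes the state through asymptotic charges instead, so its capacity of entanglement need not equal ours.

Our evaporating black holes are two-sided. A black hole formed by collapse also involves the reflecting boundary of the RST model, which we have not treated. The R\'enyi entropies after $u_{\rm end}$ will depend on the strongly coupled region.

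\appendix

\section{Review of the RST model}

The Euclidean weight of the RST model \cite{CGHS,RST} is $e^{-I}$, where, up to boundary terms,
\be
-I=\frac{1}{2\pi}\int\!\sqrt g\left[e^{-2\phi}\left(R+4(\nabla\phi)^2+4\lambda^2\right)-\frac{c}{24}\phi R\right]+\log Z_{\rm CFT}[g]\,.
\ee
For $g=e^{2\phi}\hat g$ we have $\sqrt gR=\sqrt{\hat g}\,(\hat R-2\hat\nabla^2\phi)$, and the conformal anomaly gives
\be
\log Z_{\rm CFT}[g]=\log Z_{\rm CFT}[\hat g]+\frac{c}{24\pi}\int\!\sqrt{\hat g}\left[(\hat\nabla\phi)^2+\phi\hat R\right].
\ee
After an integration by parts, all the kinetic terms of $\phi$ cancel, leaving
\be
\label{flat}
-I=\frac{1}{4\pi}\int\!\sqrt{\hat g}\left(\Phi\hat R+8\lambda^2\right)+\log Z_{\rm CFT}[\hat g]\,.
\ee
This holds on any topology. Varying $\Phi$ sets $\hat R=0$, and varying $\hat g$ gives the rest of eq.~\eqref{eom}. The map from $\phi$ to $\Phi$ degenerates at $e^{-2\phi}=c/48$, which is the strong coupling singularity.

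With the insertion \eqref{window}, the $\Phi$ equation becomes $\sqrt{\hat g}\hat R=-4\pi\alpha\,\delta^2_P$ with $\alpha=\alpha_0-(\Phi_P-2M)/s^2$. This is a cone with $X'\propto(z-p)^\alpha$, and it gives eq.~\eqref{Pcond}.

The operator $\Phi_P$ needs renormalization. Near $p$ we have $W\simeq\frac12\alpha(\alpha+2)(z-p)^{-2}$, so $F$ diverges logarithmically. We define the integral in eq.~\eqref{f} by
\be
F(z)=-\frac{c}{24}\left[1-\frac1{(1+\alpha)^2}\right]\log\frac{i(X-X_P)}{r}+o(1)\qquad(z\to p)\,,
\ee
and omit the logarithm in $\Phi_P$. Another subtraction would add to eq.~\eqref{Pcond} a smooth function of $\alpha$ of order $c$. This changes only the constants in our results.

The position $X_P$ is measured from infinity along a line in the Euclidean region. This measurement involves $\Phi$ only at infinity, so it does not source $\hat R$ in the bulk. It sources the dilaton equation along the line, and allows $\Phi$ to jump across it by a linear function vanishing at $P$. The two coefficients of this function are the Lagrange multipliers which hold $P$ in place. The monodromy of eq.~\eqref{Phi} around $P$ has just this form, since the stress tensor is single-valued and the two logarithms wind oppositely. There is thus no further condition at $P$.

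\section{Existence of the solutions and late-time estimates}

In this appendix $c,r,s,\chi,\theta$ and $n$ are fixed unless stated otherwise. The estimates are uniform for $(A,\psi,\gamma)$ in compact subsets of $(0,\infty)\times(0,\pi)\times\mathbb R$. They also hold for first derivatives with respect to $A,\psi,\gamma,\log q$ and $\log\delta$, as one sees by rescaling $z$ with $q$ or $\delta$ near the corresponding endpoint.

\subsection*{Estimates}

Let $X_\infty'=AG(z)z^{-\ep}$ be the $q\to\infty$ limit of eq.~\eqref{SC}, and let $\omega=X_\infty''/X_\infty'$. Eq.~\eqref{W} is exactly
\be
\label{Wexact}
W=-\{X_\infty,z\}-\frac{\ep\,\omega}{z-q}-\frac{2k\delta}{z(z+\delta)(z-q)}+\frac{k\delta^2}{z^2(z+\delta)^2}\,.
\ee
The limiting behaviours are
\begin{align}
z\to0:&\quad \omega=-\frac\ep z+O(1)\,, & -\{X_\infty,z\}&=-\frac{k}{z^2}+O(z^{-1})\,,\\
z\to\infty:&\quad \omega=\frac mz+O(z^{-2})\,, & -\{X_\infty,z\}&=\frac{m(m+2)}{2z^2}+O(z^{-3})\,.
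\end{align}

For $0<z<1$, $W$ differs from eq.~\eqref{small} by $O(1/z)$, and $1/X'=A^{-1}z^\ep(1+O(z))$. For $1<z<q$,
\be
\left|\frac{W}{X'}\right|\leq{\rm const}\times z^{-m}\left(1-\frac zq\right)^{\ep}\left[\frac1{z^2}+\frac{1}{z(q-z)}\right],
\ee
whose integral is bounded uniformly in $q$. Hence eq.~\eqref{Dsmall} gives the right-hand side of eq.~\eqref{E3} up to a bounded term, which is a relative error $O(\delta^{1/n})$. The relative error in $L$ is $O(\delta)$.

For $z>1$, $X_\infty'$ and $\omega$ differ from their leading powers by factors $1+O(1/z)$. Since $m>0$, eqs.~\eqref{Dlarge} and \eqref{Elarge} have relative errors $O(1/q)$.

In $f(q)$ and $F(1)$, we deform the contour to pass above $-\delta$ and $0$ on the semicircle $|z|=1/2$. On this contour, the last three terms of eq.~\eqref{Wexact} contribute $O(\delta+1/q)$, again because $m>0$. So does the deviation of $(1-z/q)^\ep$ from $1$. The same bound holds for the changes in $X(0)$ and $X(1)$. Therefore, up to errors $O(\delta+1/q)$, eqs.~\eqref{E1} and \eqref{E2} can be evaluated with $X=X_\infty$ and $W=-\{X_\infty,z\}$.

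\subsection*{The limiting equations}

Put $A=r\tilde A$. Then $X$ scales as $r$, $f$ as $c/r$, and $F$ as $c$. The limiting forms of eqs.~\eqref{E1} and \eqref{E2} are
\be
\label{limit}
e^{i\chi}-\tilde A\,J(\psi,\gamma)=\frac{c}{r^2}\,H_1\,,\qquad \gamma=\frac{r^2}{s^2}\,H_2\,,\qquad J\equiv\int_0^pG(z)z^{-\ep}dz\,,
\ee
where $H_1$ and $H_2$ are smooth functions of $\tilde A,\psi,\gamma$ and $c/r^2$.

First set $c/r^2=r^2/s^2=0$. Then $\gamma=0$, $\alpha\geq0$ is real, and we must solve $\arg J=\chi$. With $\nu=1-\ep$,
\be
\label{J}
J=e^{i\nu\psi}\int_0^1y^{\nu-1}(1-y)^\alpha\left(1-e^{2i\psi}y\right)^\alpha dy=\sum_{j\geq0}c_j\,e^{i(2j+\nu)\psi}\,,
\ee
where
\be
\frac{c_{j+1}}{c_j}=\frac{(j-\alpha)(j+\nu)}{(j+1)(j+1+\nu+\alpha)}\,.
\ee
This recursion is equivalent to the Gegenbauer equation
\be
\partial_\psi^2J-2\alpha\cot\psi\ \partial_\psi J+\nu(\nu+2\alpha)J=0\,,
\ee
first for ${\rm Im}\,\psi>0$ and then for $0<\psi<\pi$ by analyticity. Its coefficients are real, so
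\be
{\rm Im}\left(\bar J\,\partial_\psi J\right)=w_0\,(\sin\psi)^{2\alpha}
\ee
for a constant $w_0$. At $\psi=\pi/2$ the integral in eq.~\eqref{J} is positive, and its $\psi$ derivative is $i$ times a non-negative number. Hence $w_0>0$.

It follows that $J$ never vanishes and that $\partial_\psi\arg J>0$ on $(0,\pi)$. Also $J(0)>0$ and $J(\pi)=e^{i\pi\nu}J(0)$. So $\arg J$ passes through every value in $(0,\pi\nu)$, and by eq.~\eqref{range} this includes $\chi$. Taking $\tilde A=1/|J|$ there gives a solution of eq.~\eqref{limit} with nonzero Jacobian in $(\tilde A,\psi,\gamma)$.

By the implicit function theorem, this nondegenerate solution persists for small $c/r^2$ and $r^2/s^2$. Eq.~\eqref{limit} is regular on the compact interval $1\leq n\leq n_0$, so one choice of these ratios works for all $n$ in eq.~\eqref{range}.

The same argument applies without an island. There $\nu=1$, and $W$ contains the extra term $k/z^2$, which only changes $H_1$ and $H_2$. Eq.~\eqref{noisl} is then eq.~\eqref{limit} with an additional smooth term of order $e^{-u}$. This gives the solution used in Section 2.3.

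\subsection*{The wormhole at finite $u$}

We apply the implicit function theorem once more, now with $\delta$ and $1/q$ as the small parameters. Eqs.~\eqref{E1} and \eqref{E2} determine $A,\psi,\gamma$, which lie within $O(\delta+1/q)$ of their limits. By eqs.~\eqref{Dsmall} and \eqref{Dlarge}, both sides of eq.~\eqref{E3} are positive, and its logarithm reads
\be
(\theta+\ep)\log q+\frac1n\log\delta={\rm const}+O\left(\delta^{1/n}+1/q\right).
\ee
For every small $\delta$, this has a large solution $q$ which depends smoothly on $\delta$. Since $E/L\to\xi<1$, eq.~\eqref{E4} then defines a real $u$, which increases monotonically to infinity as $\delta\to0$. Every sufficiently large $u$ is therefore attained, with
\be
\label{scaling}
\log\delta=-nu+O(1)\,,\qquad \log q=\frac{u}{\theta+\ep}+O(1)\,.
\ee
Since $\theta+\ep>1$, all the relative errors above are $O(e^{-u/(\theta+\ep)})$. They are integrable in $u$, which justifies the step from eq.~\eqref{duS} to eq.~\eqref{Sisl}.

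\subsection*{The dilaton at the island boundary}

Let $Y(z)=X(z)-X(0)$. We integrate eq.~\eqref{grad} along the path $(1,1)\to(1,0)\to(q,0)$. Using eq.~\eqref{E1} and integrating by parts,
\be
\Phi(Q_R)=\Phi(1,1)+Y(1)\left[f(q)+2X(1)-2f(1)\right]+\frac{c}{12}\left(\int_0^1-\int_1^q\right)\frac{YW}{X'}\,dz\,.
\ee
The first two terms equal $2M$ plus a bounded quantity. The integrand is $-nk/z$ for $\delta\ll z\ll1$, and $m(m+2)/[2(m+1)z]$ for $1\ll z\ll q$. The corrections to these forms have bounded integrals. With eq.~\eqref{scaling}, we obtain
\be
\Phi(Q_R)=2M-\frac{c}{24}\left(n^2-1\right)u-\frac{c}{24}\left(1-\frac{1}{(\theta+\ep)^2}\right)u+O(u^0)\,,
\ee
which is eq.~\eqref{PhiQ}.

\end{document}
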